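\documentclass[preprint,11pt]{elsarticle}

\usepackage{geometry,amsthm,amsmath,amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}

\newcommand{\Int}{{\rm Int}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oK}{\overline{K}}

\begin{document}

\begin{frontmatter}

\title{Leading terms and Pr\"ufer domains of integer-valued polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $S$ be a subset of a rank one valuation domain $V$ with quotient field $K$. Peruginelli proved that $\Int(S,V)$ is a Pr\"ufer domain exactly when no pseudo-monotone sequence in $S$ has a pseudo-limit algebraic over $K$. We give a short elementary proof of this theorem. Both conditions turn out to be equivalent to a third: the values on $S$ of any polynomial have only finitely many leading terms below any given valuation. The proof uses neither residually transcendental extensions nor the polynomial closure.
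\end{abstract}

\begin{keyword}
Pr\"ufer domain \sep integer-valued polynomial \sep pseudo-monotone sequence \sep pseudo-limit \sep leading term

\MSC Primary 13F05 Secondary 13F20 \sep 13A18
\end{keyword}

\end{frontmatter}

\section{Introduction}

Pr\"ufer domains are the integral domains whose localizations at maximal ideals are valuation domains or, equivalently, whose non-zero finitely generated fractional ideals are invertible \cite[Theorem 22.1]{Gilmer}. Many non-Noetherian examples come from integer-valued polynomials. If $V$ is a valuation domain with quotient field $K$ and $S\subseteq V$, one may ask for which $S$ the ring
$$\Int(S,V)=\{f\in K[X]\mid f(S)\subseteq V\}$$
is Pr\"ufer.

Cahen, Chabert and Loper showed that it suffices for $S$ to be precompact, and that this is also necessary when $V$ is a DVR \cite[Theorem 4.1, Corollary 4.3]{CCL}. Loper and Werner then settled the case in which $V$ has rank one and $S$ consists of the terms of a pseudo-convergent sequence \cite[Theorem 5.2]{LW}. In doing so they found Pr\"ufer examples with $S$ not precompact. The complete answer in rank one is due to Peruginelli; the terminology is recalled in \S\ref{sequences}.

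\begin{Thm}\cite[Theorem 4.18]{Per}\label{ThmPer}
Let $V$ have rank one and let $S\subseteq V$. The ring $\Int(S,V)$ is Pr\"ufer if and only if no pseudo-monotone sequence in $S$ has a pseudo-limit in the algebraic closure $\oK$ of $K$.
\end{Thm}

The proof in \cite{Per} begins with a criterion for the Pr\"ufer property in terms of residue fields of valuation overrings. It applies the Alexandru--Popescu classification of residually transcendental extensions \cite{AP}, and passes to a finite extension of $K$ by computing an integral closure. A pseudo-monotone sequence is then extracted by a case analysis which rests on Chabert's theorem that the polynomial closure is topological \cite{Chab}.

The purpose of this paper is to prove Theorem \ref{ThmPer} without any of these tools. Apart from the two descriptions of Pr\"ufer domains given above, we need only the fact that valuations extend to algebraic field extensions with the same rank. The starting point is that the three kinds of pseudo-monotone sequence with pseudo-limit $\alpha$ all express one thing: the elements $s-\alpha$, for $s\in S$, have infinitely many leading terms below some fixed valuation. Leading terms are multiplicative. So, in the absence of algebraic pseudo-limits, every polynomial has finitely many leading terms below each valuation, and these can be removed one at a time in any localization of $\Int(S,V)$. In the other direction, a pseudo-limit $\alpha$ yields a non-invertible fractional ideal $(1,p)$, where $p$ is a scalar multiple of the minimal polynomial of $\alpha$.

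The closest earlier argument we know is that of Boulanger and Chabert \cite[Lemma 3.3]{BC}. Assuming that $S$ has no pseudo-divergent or pseudo-stationary sequence, they count valuations and residues of linear factors to show that each element of $\Int(S,V)$ takes finitely many residues on $S$. Our Lemmas \ref{linear} and \ref{product} carry out the same kind of count over $\oK$ and at all valuations. They use theirs to describe the prime spectrum, which has since been studied further by Chen \cite{Chen}, and they quote Theorem \ref{ThmPer} without reproving it. Leading terms are a standard tool in the model theory of valued fields; see \cite{Fl}. Scaling polynomials to units of a localization and concluding with a B\'ezout identity is also a known strategy; see for instance \cite[\S 4]{PW}. What we add is the finiteness condition of Definition \ref{Sfinite} as a criterion for the Pr\"ufer property, together with the induction in Lemma \ref{dichotomy}. The monograph \cite{ChabBook} also treats these rings, but we have not been able to compare our proof with its exposition.

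The paper is arranged as follows. In \S\ref{prelim} we translate pseudo-limits into leading terms. In \S\ref{local} we show that the finiteness condition implies the Pr\"ufer property. In \S\ref{final} we treat the converse and complete the proof (Theorem \ref{main}).

\section{Preliminaries}\label{prelim}

From now on $V$ is a rank one valuation domain with maximal ideal $M$, quotient field $K$ and valuation $v\colon K\to\R\cup\{\infty\}$. We fix an arbitrary subset $S$ of $V$ and write $R=\Int(S,V)$. Since $V[X]\subseteq R\subseteq K[X]$, the quotient field of $R$ is $K(X)$. The letter $w$ denotes an extension of $v$ to $\oK$; its values also lie in $\R\cup\{\infty\}$.

\subsection{Pseudo-monotone sequences}\label{sequences}

The following notions are due to Ostrowski \cite{Ostr} and Kaplansky \cite{Kap} in case i), and to Chabert \cite{Chab} in general.

\begin{Def}
A sequence $E=\{s_n\}_{n\in\N}$ in $K$ is \emph{pseudo-monotone} if it is of one of the following kinds:
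\begin{itemize}
\item[i)] \emph{pseudo-convergent}: $v(s_{n+1}-s_n)$ is strictly increasing and bounded above in $\R$;
\item[ii)] \emph{pseudo-stationary}: there is $\delta\in\R$ with $v(s_n-s_m)=\delta$ whenever $n\neq m$;
\item[iii)] \emph{pseudo-divergent}: $v(s_{n+1}-s_n)$ is strictly decreasing.
\end{itemize}
An element $\alpha\in\oK$ is a \emph{$w$-pseudo-limit} of $E$ if the sequence $w(s_n-\alpha)$ is, respectively, strictly increasing, constantly equal to $\delta$, or strictly decreasing. It is a \emph{pseudo-limit} of $E$ if it is a $w$-pseudo-limit for some $w$.
\end{Def}

The bound in i) excludes Cauchy sequences; it is the convention of \cite{Per} that the breadth ideal is non-zero. In \cite{Per} the valuation $w$ is defined only on $K(\alpha)$. This gives the same notion, since such a valuation extends to $\oK$.

\subsection{Leading terms}

Fix $w$, and let $U$ be the multiplicative group $\{u\in\oK\mid w(u-1)>0\}$. The \emph{leading term} of $x\in\oK$ is $\ell(x)=xU$. It determines $w(x)$, and $\ell(xy)=\ell(x)\ell(y)$. For $x,y\in\oK$ with $x\neq0$ we have
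\begin{equation}\label{cancel}
\ell(x)\neq\ell(y)\iff w(x-y)=\min\{w(x),w(y)\}.
\end{equation}
Indeed, both sides hold if $w(x)\neq w(y)$, and otherwise both say that $w(y/x-1)=0$.

\begin{Def}\label{Sfinite}
A polynomial $f\in\oK[X]$ is \emph{$S$-finite} (with respect to $w$) if, for every $\gamma\in\R$, the set
$$\{\ell(f(s))\mid s\in S,\ w(f(s))\leq\gamma\}$$
is finite.
\end{Def}

Two elements $x,y\in K^*$ have the same leading term exactly when $y/x\in1+M$. Hence for $f\in K[X]$ the definition does not depend on $w$.

\begin{Lemma}\label{linear}
An element $\alpha\in\oK$ is a $w$-pseudo-limit of a pseudo-monotone sequence in $S$ if and only if $X-\alpha$ is not $S$-finite with respect to $w$.
\end{Lemma}

\begin{proof}
The second condition says that there are $\gamma\in\R$ and a sequence $\{s_n\}$ in $S$ such that
\begin{equation}\label{witness}
w(s_n-\alpha)\leq\gamma\ \text{ for all } n,\qquad \ell(s_n-\alpha)\neq\ell(s_m-\alpha)\ \text{ for } n\neq m.
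\end{equation}
Note that $v(s_{n+1}-s_n)$ equals $w(s_n-\alpha)$ if the sequence $w(s_n-\alpha)$ is strictly increasing, and equals $w(s_{n+1}-\alpha)$ if it is strictly decreasing.

Let $\alpha$ be a $w$-pseudo-limit of a pseudo-monotone sequence $\{s_n\}$ in $S$. In cases i) and iii) the values $w(s_n-\alpha)$ are distinct and, after discarding the first, bounded above in $\R$. This gives \eqref{witness}. In case ii), \eqref{witness} follows from \eqref{cancel}.

Conversely, assume \eqref{witness}. Passing to a subsequence, we may suppose that $w(s_n-\alpha)$ is strictly increasing, constant, or strictly decreasing. Then $\{s_n\}$ is respectively pseudo-convergent, pseudo-stationary (by \eqref{cancel}), or pseudo-divergent, and $\alpha$ is a $w$-pseudo-limit of it.
\end{proof}

\begin{Lemma}\label{product}
If $f,g\in\oK[X]$ are $S$-finite, then so is $fg$.
\end{Lemma}

\begin{proof}
Choose $\mu\in\R$ such that all coefficients of $f$ and $g$ have valuation at least $\mu$. For $s\in S\subseteq V$, both $w(f(s))$ and $w(g(s))$ are at least $\mu$. So if their sum is at most $\gamma$, each is at most $\gamma-\mu$. This leaves finitely many possibilities for $\ell(f(s))$ and $\ell(g(s))$, and hence for their product.
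\end{proof}

\section{Localizations of $\Int(S,V)$}\label{local}

The next lemma is the main step of the proof.

\begin{Lemma}\label{dichotomy}
Assume that every polynomial in $K[X]$ is $S$-finite, and let $P$ be a prime ideal of $R$. Then every $f\in K[X]$ lies in $R_P$ or in the group
$$G=\{cu\mid c\in K^*,\ u\text{ a unit of }R_P\}.$$
\end{Lemma}

\begin{proof}
Suppose that $f\notin G$. Partition the set $\{s\in S\mid f(s)\notin V\}$ according to the leading term of $f(s)$. As $f$ is $S$-finite, there are finitely many classes $S_1,\ldots,S_r$, with $r\geq0$. Pick $c_i\in f(S_i)$, and number the classes so that
$$v(c_1)\leq\cdots\leq v(c_r)<0.$$
Starting from $h_0=1$, we construct $h_i\in R\setminus P$ such that $h_if$ maps $S_1\cup\cdots\cup S_i$ into $V$. Then $h_rf\in R$, and so $f\in R_P$, as required.

Let $1\leq i\leq r$, and put $h=h_{i-1}$ and $g=hf/c_i$. Then $g\in R$: on $S_1\cup\cdots\cup S_{i-1}$ both $hf$ and $1/c_i$ take values in $V$, and at every other $s\in S$ we have $v(f(s))\geq v(c_i)$. Moreover $g\in P$, since otherwise $f=c_i(g/h)\in G$. Therefore
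$$q=h-g=h\,(1-f/c_i)\in R\setminus P.$$
For $s\in S_i$ we have $f(s)/c_i\in1+M$, so $v(q(s))>0$. Since $q$ is $S$-finite, only finitely many of these valuations lie in the interval $(0,1]$. Hence they are all at least some $\varepsilon>0$. Choose $N\in\N$ with $N\varepsilon+v(c_i)\geq0$, and set $h_i=hq^N\in R\setminus P$. Then $h_if=q^N(hf)$ maps $S_i$ into $V$ by the choice of $N$, and it maps $S_1\cup\cdots\cup S_{i-1}$ into $V$ because $hf$ does.
\end{proof}

\begin{Prop}\label{sufficient}
If every polynomial in $K[X]$ is $S$-finite, then $R$ is Pr\"ufer.
\end{Prop}

\begin{proof}
Let $P$ be a maximal ideal of $R$, and let $G$ be as in Lemma \ref{dichotomy}. Given coprime non-zero polynomials $f,g\in K[X]$, we must show that $f/g$ or $g/f$ lies in $R_P$.

Suppose first that $g=cu\in G$. By the lemma, the polynomial $f/c$ lies in $R_P$ or in $G$, and hence so does $f/g=u^{-1}(f/c)$. This suffices: $V\subseteq R_P$ is a valuation domain of $K$, so each element of $G$ or its inverse lies in $R_P$. The case $f\in G$ is symmetric.

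Suppose now that $f,g\notin G$. Then no scalar multiple of $f$ or $g$ lies in $G$, so $Kf$ and $Kg$ are contained in $R_P$ by the lemma. As $X\in R_P$, so are $K[X]f$ and $K[X]g$. Write $af+bg=1$ with $a,b\in K[X]$. Both summands lie in the local ring $R_P$, so one of them is a unit. Accordingly, $g/f=ag/(af)$ or $f/g=bf/(bg)$ lies in $R_P$.
\end{proof}

\section{Pseudo-limits and the Pr\"ufer property}\label{final}

It remains to see that a pseudo-limit obstructs the Pr\"ufer property. The first inequality in \eqref{estimate} below is a form of Chabert's observation that pseudo-limits lie in the polynomial closure \cite[Proposition 4.8]{Chab}; we prove it directly.

\begin{Prop}\label{necessary}
If $\alpha\in\oK$ and $X-\alpha$ is not $S$-finite with respect to some $w$, then $R$ is not Pr\"ufer.
\end{Prop}

\begin{proof}
Take $\gamma$ and $\{s_n\}$ as in \eqref{witness}. For any $\beta\in\oK$, the equality $\ell(s_n-\alpha)=\ell(\beta-\alpha)$ holds for at most one $n$. By \eqref{cancel}, for all large $n$,
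$$w(s_n-\beta)=\min\{w(s_n-\alpha),w(\beta-\alpha)\}\leq\min\{\gamma,w(\alpha-\beta)\}.$$
Let $f\in K[X]$ be non-zero, of degree $d$ and with leading coefficient $c$. Summing over the roots $\beta$ of $f$, with multiplicity, we obtain
\begin{equation}\label{estimate}
v(f(s_n))\leq w(f(\alpha))\quad\text{and}\quad v(f(s_n))\leq v(c)+d\gamma\qquad\text{for all large }n.
\end{equation}
By the second inequality, a suitable scalar multiple $p\in K[X]$ of the minimal polynomial of $\alpha$ satisfies $v(p(s_n))<0$ for all large $n$.

If $R$ were Pr\"ufer, the fractional ideal $R+pR$ would be invertible. We could then write $a+bp=1$ with $a,b,ap,bp\in R$. Evaluating at $\alpha$ gives $a(\alpha)=1$, so $v(a(s_n))\leq0$ for all large $n$ by the first inequality. But then $v(a(s_n)p(s_n))<0$ for all large $n$, which contradicts $ap\in R$.
\end{proof}

We can now prove Theorem \ref{ThmPer}, with one further equivalent condition.

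\begin{Thm}\label{main}
Let $V$ be a rank one valuation domain with quotient field $K$, and let $S\subseteq V$. The following are equivalent:
\begin{itemize}
\item[i)] $\Int(S,V)$ is a Pr\"ufer domain;
\item[ii)] no pseudo-monotone sequence in $S$ has a pseudo-limit in $\oK$;
\item[iii)] every polynomial in $K[X]$ is $S$-finite.
\end{itemize}
\end{Thm}

\begin{proof}
Lemma \ref{linear} and Proposition \ref{necessary} show that i) implies ii). Assume ii) and fix any $w$. By Lemma \ref{linear}, $X-\alpha$ is $S$-finite for every $\alpha\in\oK$, and constants are trivially $S$-finite. Factoring over $\oK$ and applying Lemma \ref{product}, we get iii). Finally, iii) implies i) by Proposition \ref{sufficient}.
\end{proof}

The implication from ii) to iii) used only one extension $w$. Condition ii) may therefore be tested with a single extension of $v$ to $\oK$, chosen in advance.

We close by recovering the discrete case (\cite[Corollary 4.3]{CCL}; see also \cite[Corollary 4.19]{Per}).

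\begin{Cor}
Let $V$ be a DVR and $S\subseteq V$. Then $\Int(S,V)$ is Pr\"ufer if and only if $S$ is precompact, that is, $S$ is finite modulo $M^n$ for every $n$.
\end{Cor}

\begin{proof}
Every pseudo-monotone sequence in a DVR is pseudo-stationary, and the first term of such a sequence is a pseudo-limit of the remaining ones. By Theorem \ref{main}, $\Int(S,V)$ is therefore Pr\"ufer exactly when $S$ contains no pseudo-stationary sequence.

The terms of a pseudo-stationary sequence are distinct modulo a high enough power of $M$, so a precompact set contains no such sequence. If $S$ is not precompact, let $n\geq1$ be least such that $S$ is infinite modulo $M^n$. Some class modulo $M^{n-1}$ then contains a sequence of elements of $S$ that are distinct modulo $M^n$, and this sequence is pseudo-stationary.
\end{proof}

\end{document}
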